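# Learning causal effects under hidden confounding: an order condition for testable identification in observational data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when observational data can establish a treatment effect without an identification strategy being assumed. The treatment is binary, effects are heterogeneous, hidden confounding is unrestricted, and each of $p$ continuous covariates may affect the outcome directly. Apart from smoothness, we require only a generic propensity score. We show that any polynomial relation among the derivatives of the outcome regression and the propensity score identifies the marginal treatment effect, by implicit differentiation. With logistic or normal selection noise, it also identifies conditional average effects. For outcome models composed of unknown smooth functions, we obtain an exact criterion: the effect can be learned if and only if no unknown function has $p$ functionally independent arguments. Selection on observables with one instrument meets the criterion. So do two instruments with an endogenous treatment and, for $p\ge2$, additive models and smooth neural networks with no instrument at all. A single rule learns the effect in all such cases without being told which one applies. We also give a confidence set that is valid whether or not any relation holds and that shrinks when one does.

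## 1 Introduction

An observational study usually starts by assuming that some covariates remove confounding or that some variable is a valid instrument. Entner, Hoyer and Spirtes (2013) and Huber and Kueck (2022) showed that the data can sometimes replace this assumption. Under faithfulness, a variable that predicts the treatment, but not the outcome given treatment and controls, confirms that the controls suffice. Apfel, Hatamyar, Huber and Kueck (2024, henceforth AHHK) search over the observed variables for such a configuration. These methods can succeed only when there is no hidden confounding. They leave open which identification strategies can be confirmed from data, and whether any of them tolerates an endogenous treatment.

This paper answers these questions for smooth models of the mean outcome. In place of faithfulness, we assume that the treatment equation is generic: its coefficients are not tuned to the rest of the model. The conditional mean independence tested by AHHK then becomes one instance of a general principle. If the outcome regression $m$ and the propensity score $e$ satisfy a differential equation $F=0$, the effect on those at the margin of treatment is

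$$
\tau=-\frac{\partial F/\partial e_\alpha}{\partial F/\partial m_\alpha},
$$

where $e_\alpha$ and $m_\alpha$ are derivatives of highest order in $F$. The equation need not come with a causal interpretation.

We make three contributions.

1. We prove this principle and show that it recovers the whole curve of marginal treatment effects when that curve is analytic (Theorem 1).
2. We characterize the learnable models. Call the *rank* of a model the largest number of functionally independent arguments of any of its unknown functions. Every model of rank at most $p-1$ that fits the outcome regression gives the true effect, even if it was chosen after seeing the data (Theorem 2). For a model of rank $p$, every procedure that avoids false conclusions must fail on some of its members, even if it uses the entire observed distribution (Theorem 3).
3. We give a selection method and a confidence set that adapt to an unknown equation. Coverage needs no lower bound on the size of violations (Theorem 4).

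For example, two valid continuous instruments among any number of invalid ones suffice to learn the effect and to recognize every locally valid instrument, under unrestricted heterogeneity. By comparison, Deaner (2026) shows that established selection methods may choose invalid instruments under heterogeneity even when a majority is valid. Appendix A discusses related work.

Section 2 states the assumptions. Section 3 derives effects from testable restrictions, and Section 4 characterizes the learnable models. Section 5 presents the selection method, Section 6 applies the criterion, and Section 7 concludes. The proofs and an extension to continuous treatments are in the appendix.

## 2 Identifying assumptions and testable restrictions

Let $D\in\{0,1\}$ be the treatment and $Y=Y(D)$ the outcome. The pre-treatment variables $Q$ have a positive density on an open set $\mathcal Q\subseteq\mathbb R^p$, $p\ge1$, and the potential outcomes are integrable given $Q$. Any discrete covariates are held fixed. We write

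$$
D=1\{U\le e(Q)\},\qquad U\mid Q\sim\text{Uniform}(0,1).
$$

The joint distribution of $(U,Y(0),Y(1))$ may otherwise depend on $Q$ in any way. As in Pan et al. (2024), this representation imposes no exclusion, exogeneity or monotonicity condition on any covariate. Define the *response surface*

$$
M(s,q)=\mathbb E\big[Y(0)+1\{U\le s\}(Y(1)-Y(0))\mid Q=q\big].
$$

The observed regression and the marginal treatment effect at the observed margin are

$$
m(q)=\mathbb E[Y\mid Q=q]=M(e(q),q),\qquad \tau(q)=\partial_sM(e(q),q).\tag{1}
$$

Thus $\tau(q)=\mathbb E[Y(1)-Y(0)\mid U=e(q),Q=q]$. The conditional average treatment effect (CATE) is $M(1,q)-M(0,q)$.

**Assumption 1 (Smoothness).** $M$ is $C^\infty$ on $(0,1)\times\mathcal Q$, and $e:\mathcal Q\to(0,1)$ is $C^\infty$.

We call the distribution of $(Q,U,Y(0),Y(1))$ the *background* and treat it as fixed and unknown. We also fix a countable list $h=(h_1,h_2,\dots)$ of known or identified smooth functions of $q$, which includes the coordinates of $q$. It may contain regressions from other cells of the discrete covariates.

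For a multi-index $\alpha$, write $e_\alpha=\partial^\alpha e$ and $m_\alpha=\partial^\alpha m$, with $e_j$ and $m_j$ for first derivatives. The *$r$-jet* $j^re(q)=(e_\alpha(q))_{|\alpha|\le r}$ has $\ell_r=\binom{r+p}{p}$ entries.

**Assumption 2 (Generic first stage of order $r$).** Given the background and $h$, the function $e$ is random, and $j^re(q)$ has a Lebesgue density for every $q$. Order $\infty$ means every finite order.

The function $e$ is drawn once, before sampling. For an example, let $D=1\{V\le\nu(Q)+\theta'b(Q)\}$. Here $\nu$ is smooth, $b$ lists the monomials of degree at most $r$, and $V$ is any function of observed and hidden variables with a smooth distribution function and a positive density given $Q$. Let $U$ be the conditional rank of $V$. The map $\theta\mapsto j^re(q)$ is a diffeomorphism, so Assumption 2 holds whenever $\theta$ has a density. Our conclusions then hold for almost every $\theta$, which is the sense in which Meek (1995) justifies faithfulness. Order one asks only for generic intercept and slope coefficients.

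The assumption has content. It excludes $e=q_1+q_2$ with $M=\gamma(q_1+q_2)$, where two invalid instruments agree on the false effect $\gamma$. At order two it excludes an exactly linear logit propensity score.

We say that a statement holds *almost always* if, with probability one over $e$, it holds at almost every $q$. The next assumption is needed only to pass from marginal to average effects.

**Assumption 3 (Analytic response).** For every $q$, $M(\cdot,q)$ is real analytic on $(0,1)$.

In the example, this is automatic if $V$ contains an independent additive logistic or normal term. Both distribution functions are bounded and holomorphic on a strip around the real axis. Hence $\mathbb P(V\le t\mid Q=q)$ and $\mathbb E[(Y(1)-Y(0))1\{V\le t\}\mid Q=q]$ are analytic in $t$, and the first has an analytic inverse.

We now define what is tested. Let $J(q)$ collect $h(q)$ and all derivatives of $e$ and $m$ at $q$. A *restriction* of order $|\alpha|$ is a pair $(F,\alpha)$, where $F$ is a polynomial with integer coefficients in finitely many $h_i$ and in the $e_\beta,m_\beta$ with $|\beta|\le|\alpha|$. Subscripts on $F$ denote partial derivatives. A restriction is a *certificate at $q$* if

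$$
F(J(q))=0\qquad\text{and}\qquad F_{m_\alpha}(J(q))\ne0.
$$

Both conditions concern only the observed distribution. Integer coefficients keep the set of restrictions countable. Unknown parameters and unknown functions are treated in Section 4.

## 3 Identification based on testable restrictions

For a restriction $(F,\alpha)$, put $R=-F_{e_\alpha}/F_{m_\alpha}$.

**Theorem 1.** *Let Assumption 1 and Assumption 2 of order $r$ hold. Almost always, the following statements are true.*

*(i) A certificate of order at most $r$ exists at $q$ if and only if the numbers $e_\beta(q),m_\beta(q)$, $|\beta|\le r$, are algebraically dependent over the field $\mathbb Q(h(q))$.*

*(ii) Every such certificate satisfies $\tau(q)=R(J(q))$.*

*(iii) For every such certificate, the Taylor series of $u(x,t)=M(e(x)+t,x)$ at $(q,0)$ is the unique formal solution of*

$$
\partial_tu=R\big(h(x),\,j^{|\alpha|}(e+t)(x),\,j_x^{|\alpha|}u\big),\qquad u(x,0)=m(x).\tag{2}
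$$

*Hence all derivatives $\partial_s^kM(e(q),q)$ are identified. Under Assumption 3, so are $M(\cdot,q)$ and the CATE at $q$.*

The reason for (ii) is as follows. A small change in $e_\alpha(q)$ changes $m_\alpha(q)$ by $\tau(q)$ times as much and leaves the other arguments of $F$ unchanged. If this moved $F$ away from zero, then $F=0$ would be a coincidence of probability zero. So $F_{e_\alpha}+\tau F_{m_\alpha}=0$.

Call $Q_j$ a *locally valid instrument* at $q$ if $\partial M/\partial q_j=0$ at $(e(q),q)$. Put $\mu_d(q)=\mathbb E[Y\mid D=d,Q=q]$.

**Corollary 1.** *Let Assumption 1 and Assumption 2 of order $r\ge1$ hold. Almost always:*

*(i) If $m_j/e_j=m_k/e_k$ at $q$ for some $j\ne k$, the common value is $\tau(q)$.*

*(ii) Given any certificate of order at most $r$ at $q$, the locally valid instruments are exactly the $Q_j$ with $m_j(q)=R(J(q))\,e_j(q)$.*

*(iii) Suppose Assumptions 1 and 3 hold for the outcomes $DY$ and $(1-D)Y$. If $\partial_j\mu_0(q)=\partial_j\mu_1(q)=0$ for some $j$, then $\mathbb E[Y(d)\mid Q=q]=\mu_d(q)$ for $d=0,1$.*

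Part (iii) is the implication on which AHHK rely, here obtained from genericity instead of faithfulness. Appendix B gives the version for a binary instrument. Parts (i) and (ii) allow an endogenous treatment. Heterogeneity causes no difficulty, because at a given $q$ all valid instruments move the same margin.

## 4 Learnable specifications

### 4.1 Rank and correct fit

A *specification* is a finite list of nodes. The first nodes are $s,q_1,\dots,q_p$. Each later node is either a polynomial with integer coefficients in earlier nodes or a *free node* $g_i(u_i)$, $i=1,\dots,N$. Here $u_i$ is a tuple of earlier nodes and $g_i$ is an arbitrary smooth function. An empty tuple gives an unknown real parameter. The last node is a function $\tilde M(s,q)$, called a *member* of the specification. A free node that never affects the last node is replaced by zero.

The *rank* of the specification is

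$$
\kappa=\max_{i}\ \max_{g,e,q}\ \operatorname{rank}\frac{\partial}{\partial q}\,u_i(e(q),q)\ \in\{0,\dots,p\},
$$

with $\kappa=0$ if $N=0$. It is at most the largest number of arguments of a free node. The entries of these Jacobians are polynomials in $q$ and in the values and first derivatives of $e$ and the $g_i$. One can therefore compute $\kappa$ by substituting random numbers.

A member *fits* on an open set $O$ if $\tilde M(e(q),q)=m(q)$ for all $q\in O$.

**Theorem 2.** *Let Assumption 1 and Assumption 2 of order $r\ge1$ hold. With probability one, the following statements hold simultaneously for all specifications with $\kappa\le p-1$ and $p(N-1)<r$, all open sets $O\subseteq\mathcal Q$, and all members $\tilde M$ that fit on $O$.*

*(i) A certificate of order at most $r$, with $h=q$, exists at almost every $q\in O$.*

*(ii) $\partial_s\tilde M(e(q),q)=\tau(q)$ for every $q\in O$.*

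*(iii) If $r=\infty$, then $\partial_s^k\tilde M(e(q),q)=\partial_s^kM(e(q),q)$ for all $k$ and all $q\in O$. If both surfaces are analytic in $s\in(0,1)$, the CATE equals $\tilde M(1,q)-\tilde M(0,q)$ on $O$.*

The true surface is not assumed to belong to any specification. The exceptional event does not depend on $\tilde M$, so the specification and its functions may be chosen from the data. This justifies a simple estimator: regress $Y$ on the estimated propensity score and $Q$ in a model of low rank, and differentiate.

**Corollary 2.** *In the setting of Theorem 2, with $r$ finite, the following holds with probability one. Let $\hat M_n$ be members of one such specification, whose free functions have derivatives of orders $0,\dots,r+1$ bounded on compact sets, uniformly in $n$. Suppose that $\hat e_n\to e$ and $\hat M_n(\hat e_n(\cdot),\cdot)\to m$ almost everywhere on $O$. Then $\partial_s\hat M_n(\hat e_n(\cdot),\cdot)\to\tau$ almost everywhere on $O$.*

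The specification must stay fixed. A good approximation by ever larger networks proves nothing.

### 4.2 The order condition is necessary and sufficient

In this subsection $h=q$. A *model* is a background together with a random $e$, satisfying Assumption 1 and Assumption 2 of order $\infty$. A *rule* is a measurable function $T(P,q)$ of the distribution $P$ of $(Q,D,Y)$ and a point $q$. It returns a number or abstains.

A rule is *sound* if, in every model, it almost always returns $\tau(q)$ or abstains. A specification is *learnable* if, on every domain $\mathcal Q$, some sound rule almost always returns $\tau(q)$ in every model whose response surface is a member. Learnability is stronger than identification under a maintained specification, because the rule must also avoid error when the specification is false.

**Theorem 3.** *A specification is learnable if and only if $\kappa\le p-1$. More precisely:*

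*(i) Enumerate all restrictions. The rule that returns $R(J(q))$ for the first certificate at $q$, and abstains if there is none, is sound. It learns every specification with $\kappa\le p-1$.*

*(ii) If $\kappa=p$, there is a ball $\mathcal Q$ with the following property. For every sound rule and every $\varepsilon\in(0,1)$, there is a model whose surface is a member and in which the rule abstains with probability at least $1-\varepsilon$. The probability is over $e$ and a uniform $q\in\mathcal Q$.*

The rules in (ii) need not use derivatives or polynomials, and they see the full outcome distribution in both arms. Searching over polynomial restrictions therefore loses no learnable specification.

## 5 Selection method

Fix $q$ and a finite or infinite list of restrictions $(F^k,\alpha_k)$ of order at most $r$. The list may contain all of them. Write $F^k_e$ and $F^k_m$ for the derivatives with respect to $e_{\alpha_k}$ and $m_{\alpha_k}$. With $n$ observations, the method has three steps.

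1. Compute an estimate $\hat J$ of the required coordinates of $J(q)$.
2. Select the first $k\le n$ with $|F^k(\hat J)|\le t_n<|F^k_m(\hat J)|$, for a threshold $t_n$. If there is none, report no identification.
3. Return $\hat\tau=-F^k_e(\hat J)/F^k_m(\hat J)$.

We suppose that, given $e$, each coordinate of $\hat J$ has error $O_P(\epsilon_n)$, and we choose $t_n\to0$ with $\epsilon_n/t_n\to0$. For $C^\infty$ regressions, local polynomials attain $\epsilon_n=n^{-a}$ for any $a<1/2$ under standard moment and design conditions (Stone, 1980).

No finite sample distinguishes an exact restriction from a nearly exact one. For inference we therefore use a quantitative form of Assumption 2.

**Assumption 4 (Bounded density).** For $1\le|\alpha|\le r$, the density of $e_\alpha(q)$, given the background, $h$ and the other entries of $j^{|\alpha|}e(q)$, is at most a known constant $\rho_\alpha$.

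The $\rho_\alpha$ are sensitivity parameters that limit how finely the first stage can be tuned. Let $d_k\ge1$ bound the degree of $F^k$, and set $K_k=2d_k^2\rho_{\alpha_k}k(k+1)/\delta$ for a chosen $\delta\in(0,1)$. Let $\mathcal J_n$ be a confidence region that contains $J(q)$ with probability at least $1-\gamma$. It can be built from local polynomials and smoothness bounds, leaving unneeded coordinates unrestricted.

Define $C_n$ as the set of all $t$ such that, for every $k\le n$ with $|\alpha_k|\ge1$, some $J'\in\mathcal J_n$ satisfies

$$
|F^k_m(J')\,t+F^k_e(J')|\le K_k\,|F^k(J')|.\tag{3}
$$

**Theorem 4.** *Let Assumption 1 and Assumption 2 of order $r$ hold.*

*(i) Almost always, if the list contains a certificate at $q$, then $\hat\tau-\tau(q)=O_P(\epsilon_n)$. If the list is finite and contains none, the method reports no identification with probability tending to one.*

*(ii) Under Assumption 4, $\mathbb P(\tau(q)\in C_n)\ge1-\delta-\gamma$ for every $n$ and every background. The probability is over $e$ and the sample.*

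*(iii) Suppose the list contains a certificate of positive order at $q$, and $\mathcal J_n$ lies within $O_P(\epsilon_n)$ of $J(q)$ in the coordinates that this certificate uses. Then, almost always, $C_n$ lies within $O_P(\epsilon_n)$ of $\tau(q)$.*

Coverage holds even if every restriction is false. It is an average over the first stage, so it does not conflict with the impossibility of uniformly consistent causal inference (Robins et al., 2003).

## 6 Applications

Table 1 applies Theorem 3 for $p\ge2$. We write $x=(q_2,\dots,q_p)$.

**Table 1: Rank of some specifications**

| Design | Response surface | Rank | Learnable |
|---|---|---|---|
| One instrument, selection on observables | $g_1(x)+s\,g_2(x)$ | $p-1$ | yes |
| Two instruments, arbitrary confounding | $g(s,q_3,\dots,q_p)$ | $p-1$ | yes |
| One instrument, separable confounding | $g_1(x)+s\,g_2(x)+g_3(s)$ | $p-1$ | yes |
| No instrument, additive model | $g_0(s)+\sum_jg_j(q_j)$ | $1$ | yes |
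| No instrument, neural network | any finite network in $(s,q)$ with smooth activations | $\le1$ | yes |
| One instrument, arbitrary confounding | $g(s,x)$ | $p$ | no |
| No instrument, constant effect | $g(q)+\beta s$ | $p$ | no |

The first row is the design of AHHK. The sixth is the usual instrumental variable model, which identifies $\tau$ if it is assumed but cannot be confirmed.

The additive model with $p=2$ shows how identification works without an instrument. If it fits, then $m_{12}=g_0''(e)\,e_1e_2+g_0'(e)\,e_{12}$. The operator $\mathcal L=e_2\partial_1-e_1\partial_2$ annihilates every function of $e$. Dividing by $e_1e_2$ and applying $\mathcal L$ gives

$$
g_0'(e)=\frac{\mathcal L\big(m_{12}/(e_1e_2)\big)}{\mathcal L\big(e_{12}/(e_1e_2)\big)}.
$$

Under Assumption 2 of order five, the denominators are almost always nonzero, and Theorem 2 shows that this ratio is the true effect. Additivity has to be checked only in the observed regression.

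## 7 Conclusion

With a generic first stage, overidentifying restrictions determine causal effects. A smooth model of the mean outcome can be confirmed in this way exactly when its rank is below the number of continuous covariates. Neither an instrument nor the absence of hidden confounding is required.

The results have limits. Assumption 2, like faithfulness, cannot be verified from one population, and it becomes stronger as its order grows. High-order derivatives need large samples, and we have not studied finite-sample performance numerically. Average effects rest on analytic continuation, for which we claim no rate. Finally, Theorem 3(ii) concerns a whole specification on a small domain. Further assumptions on the outcome distribution, or comparisons between distant covariate values, may make a submodel learnable.

## Appendix A Literature review

De Luna and Johansson (2014) test unconfoundedness with an instrument that is assumed valid. Entner et al. (2013), Huber and Kueck (2022) and AHHK confirm both properties jointly under faithfulness. Assumption 2 plays the role of faithfulness here, although neither implies the other. It follows the genericity argument of Meek (1995) and the principle of independent mechanisms (Janzing and Schölkopf, 2010).

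For endogenous treatments, Kang et al. (2016) and Z. Guo et al. (2018) select instruments by majority or plurality rules in linear models. Deaner (2026) studies these methods under heterogeneity, and Apfel et al. (2022) apply a plurality rule within groups of equal propensity. X. Guo et al. (2024) test validity in additive models. The marginal treatment effect and index sufficiency are developed in Heckman and Vytlacil (2005). Carr and Kitagawa (2021) test index sufficiency as a necessary condition, and Corollary 1(i) is a generic converse. Kitagawa (2015) shows that instrument validity can be refuted but not verified. Theorem 3 shows that this persists under genericity for one instrument, but not for two.

Closest to Theorem 2 is identification by functional form. Heckman (1979), Escanciano et al. (2016), Brinch et al. (2017) and Pan et al. (2024) each maintain a particular parametric, index or separable structure. D'Haultfœuille et al. (2024) use a local irrelevance condition. The idea that nonlinearity of the propensity score can replace an instrument comes from this literature. For their own models, these papers need weaker first-stage conditions than ours. What we add is that no outcome model is maintained, that all compositions of smooth functions are covered at once, and that the criterion is also necessary. Chen and Santos (2018) link overidentification to testability and efficiency, whereas we link it to the value of a causal effect.

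Counting derivatives to obtain differential equations for superpositions goes back to Hilbert's work on his thirteenth problem and to Ostrowski (1920). Filom et al. (2020) apply it to neural networks, and Lemma 2 is a rank version of this count. Differential equations are used for other identification problems by Ljung and Glad (1994) and Hoyer et al. (2009). Lemma 3 uses the standard parametric transversality argument (Guillemin and Pollack, 1974). The polynomial bound in Appendix E is a crude form of an inequality of Macintyre and Fuchs (1940).

## Appendix B Proof of Theorem 1 and Corollary 1

A smooth function is *flat* at a point if it vanishes there together with all its derivatives.

**Lemma 1.** *A smooth function $G$ on an open subset of Euclidean space is flat at almost every point of its zero set.*

*Proof.* A zero at which $G$ is not flat lies in one of the sets $\{\partial^\beta G=0,\ \nabla\partial^\beta G\ne0\}$. These are countably many smooth hypersurfaces. ∎

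*Proof of Theorem 1.* It suffices to treat finite $r$. Write $\xi=j^re(q)$, with $\xi_0=e(q)$. By (1) and the chain rule, $j^rm(q)=\eta(q,\xi)$ for a smooth map $\eta$ that depends only on the background. We have $\eta_0=M(\xi_0,q)$ and, for $\beta\ne0$,

$$
\eta_\beta=\partial_sM(\xi_0,q)\,\xi_\beta+\big(\text{a function of }q\text{ and the }\xi_{\beta'}\text{ with }|\beta'|<|\beta|\big).\tag{4}
$$

For a restriction $(F,\alpha)$ of order at most $r$, put $G(q,\xi)=F(h(q),\xi,\eta(q,\xi))$. Since $F$ involves no order above $|\alpha|$,

$$
\partial G/\partial\xi_\alpha=F_{e_\alpha}+F_{m_\alpha}\,\partial_sM(\xi_0,q).\tag{5}
$$

By Assumption 2 and Fubini's theorem, $(q,j^re(q))$ almost always avoids any given Lebesgue null set. There are countably many restrictions. So Lemma 1 shows that, almost always and for all of them,

$$
F(J(q))=0\ \Longrightarrow\ G\text{ is flat at }(q,j^re(q))\ \Longrightarrow\ F_{e_\alpha}(J(q))+\tau(q)F_{m_\alpha}(J(q))=0.\tag{6}
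$$

This proves (ii).

For (i), a certificate is a nontrivial algebraic relation, because one of its partial derivatives is nonzero. Conversely, take a nontrivial relation over $\mathbb Q(h(q))$ of least total degree. Clear denominators and write each nonzero coefficient as an integer polynomial in $h(q)$. This gives a polynomial $F$.

Let $\alpha$ have maximal order among the indices for which $e_\alpha$ or $m_\alpha$ occurs in $F$. After substituting $h(q)$, the derivative of $F$ with respect to an occurring variable is a nonzero polynomial of smaller degree. By minimality it does not vanish at $J(q)$. Thus $(F_{e_\alpha},F_{m_\alpha})\ne(0,0)$ at $J(q)$, and (6) forces $F_{m_\alpha}(J(q))\ne0$.

For (iii), evaluate (5) at $(x,j^r(e+t)(x))$. By (6), the result is a function of $(x,t)$ that is flat at $(q,0)$. It equals $F_{e_\alpha}+F_{m_\alpha}\partial_tu$, with the arguments shown in (2). Dividing by $F_{m_\alpha}\ne0$ shows that (2) holds as an identity of Taylor series.

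Applying $\partial_x^\beta\partial_t^k$ to (2) expresses $\partial_x^\beta\partial_t^{k+1}u(q,0)$ through derivatives of $h$ and $e$ and derivatives of $u$ of order at most $k$ in $t$. Uniqueness follows by induction on $k$. Finally, $\partial_t^ku(q,0)=\partial_s^kM(e(q),q)$. Under Assumption 3 these numbers determine $M(\cdot,q)$ on $(0,1)$, and by dominated convergence on $[0,1]$. ∎

*Proof of Corollary 1.* Almost always, $e_k(q)\ne0$ for all $k$. For (i), take $F=m_je_k-m_ke_j$, with $\alpha$ the $j$th unit index. Then $R=m_k/e_k$. Part (ii) follows from $m_j=\tau e_j+\partial M/\partial q_j$.

For (iii), the outcome $DY$ has regression $m=e\mu_1$. So $F=e\,m_j-m\,e_j$ is a certificate, with $R=m/e$. The solution of (2) is $u=(e+t)\mu_1$. Hence the response surface of $DY$ at $q$ is $s\mu_1(q)$, and $s=1$ gives the claim for $d=1$. For $(1-D)Y$, use $F=(1-e)m_j+m\,e_j$. It yields the surface $(1-s)\mu_0(q)$, and $s=0$ gives the claim. ∎

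For a binary instrument, work in one of its cells and let $h$ contain the regressions $\bar\mu_0,\bar\mu_1$ of the other cell. Conditional mean independence gives the certificates $m-e\bar\mu_1$ and $m-(1-e)\bar\mu_0$ for the two outcomes. They have order zero and lead to the same two surfaces.

## Appendix C Proof of Theorem 2 and Corollary 2

Fix a specification and a finite $r\ge1$. Abbreviate $u_i(e(x),x)$ to $u_i(x)$. Let $\zeta_i$ be the $r$-jet of $g_i$ at $u_i(q)$, and let $\zeta=(\zeta_1,\dots,\zeta_N)$. By the chain rule, the $r$-jet of $\tilde M(e(\cdot),\cdot)$ at $q$ is $\Phi(q,\xi,\zeta)$, for a polynomial map $\Phi$ with integer coefficients. Likewise, $\partial_s\tilde M(e(q),q)$ is a polynomial $\tilde\tau(q,\xi,\zeta)$. Every $(\xi,\zeta)$ is realized by polynomials $e,g_1,\dots,g_N$, chosen in this order.

Let $a_i(x)$ be the derivative of the last node with respect to an additive shift of free node $i$. At $x=q$ it is also a polynomial in $(q,\xi,\zeta)$.

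**Lemma 2.** *If $\kappa\le p-1$ and $r>p(N-1)$, then $\partial\Phi/\partial\zeta$ has rank less than $\ell_r$ everywhere.*

*Proof.* Minors are continuous, so it suffices to consider the dense set of $(q,\xi,\zeta)$ at which each Jacobian $\partial u_i/\partial x$ has its maximal rank $\kappa_i\le p-1$. Realize such a point by polynomials. Then $u_i$ has constant rank $\kappa_i$ near $q$.

Replace each $g_i$ by $g_i+\varepsilon b_i$, with $b_i$ a polynomial, and differentiate at $\varepsilon=0$. The derivative of $\zeta_i$ is the $r$-jet of $b_i$ at $u_i(q)$, plus terms determined by $b_1,\dots,b_{i-1}$. So the derivative of $\zeta$ takes all values. The column space of $\partial\Phi/\partial\zeta$ therefore consists of the $r$-jets at $q$ of the functions

$$
\sum_{i=1}^Na_i(x)\,b_i(u_i(x)).
$$

By the constant rank theorem, there are local coordinates in which $u_i$ depends on only $\kappa_i$ variables. The jets of the $i$th summand thus lie in a space of dimension at most $\binom{r+p-1}{p-1}$. The total is at most

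$$
N\binom{r+p-1}{p-1}=\frac{Np}{r+p}\,\ell_r<\ell_r.\qquad∎
$$

**Lemma 3.** *Under the conditions of Lemma 2, let $M$ be any fixed smooth function on $(0,1)\times\mathcal Q$. The set of $(q,\xi)$ for which some $\zeta$ satisfies*

$$
\Phi(q,\xi,\zeta)=\eta(q,\xi),\qquad\tilde\tau(q,\xi,\zeta)\ne\partial_sM(\xi_0,q)\tag{7}
$$

*has Lebesgue measure zero.*

*Proof.* The set is $\sigma$-compact, so by Fubini's theorem we may fix $q$. Let $\Psi=\Phi-\eta$, and let $\mathcal W$ be the set of solutions $(\xi,\zeta)$ of (7).

Realize a point of $\mathcal W$ by polynomials, and replace $e$ by $e+\varepsilon b$ while keeping the $g_i$ fixed. The derivative of $\Psi$ along this path is the $r$-jet at $q$ of

$$
(\partial_s\tilde M-\partial_sM)(e(x),x)\ b(x).
$$

The first factor is nonzero at $q$, so this jet is arbitrary. Hence $d\Psi$ is onto at every point of $\mathcal W$, and $\mathcal W$ is a smooth manifold with tangent space $\ker d\Psi$.

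Suppose the projection of $\mathcal W$ onto $\xi$ had a surjective differential at some point. Then every column of $\partial\Psi/\partial\xi$ would lie in the column space of $\partial\Psi/\partial\zeta=\partial\Phi/\partial\zeta$. This matrix would then have rank $\ell_r$, contrary to Lemma 2. So every point of $\mathcal W$ is critical for the projection. By Sard's theorem, the critical values of a $C^\infty$ map form a null set. ∎

*Proof of Theorem 2.* There are countably many specifications, so we may fix one, and take $r$ finite in (i) and (ii).

For (i), we use the Jacobian criterion: over a field of characteristic zero, polynomials are algebraically dependent if the rank of their Jacobian is less than their number (Ehrenborg and Rota, 1993). Apply it to the components of $\Phi$, as polynomials in $\zeta$ over the field of rational functions of $(q,\xi)$ with rational coefficients. By Lemma 2, there is a nonzero integer polynomial $F$ with $F(q,\xi,\Phi(q,\xi,\zeta))\equiv0$.

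For almost every $q$, the polynomial $F(q,\cdot,\cdot)$ is nonzero. If a member fits near such a $q$, then $j^re(q)$ and $j^rm(q)$ are algebraically dependent over $\mathbb Q(q)$. Theorem 1(i) gives a certificate.

For (ii), with probability one, $(q,j^re(q))$ avoids the null set of Lemma 3 for almost every $q$. This event does not involve $\tilde M$ or $O$. A member that fits on $O$ satisfies the equality in (7) there. So $\partial_s\tilde M(e(q),q)=\tau(q)$ almost everywhere on $O$, and everywhere on $O$ by continuity.

For (iii), note that $\partial_s\tilde M$ is again a member of a specification of rank at most $p-1$. To see this, keep the old nodes, add a free node with arguments $u_i$ for each partial derivative of $g_i$, and apply the chain rule. The proof of (ii) applies with any fixed smooth function in place of $M$. We may therefore use it simultaneously for all $\partial_s^kM$. If $\partial_s^k\tilde M$ and $\partial_s^kM$ agree at $(e(q),q)$ for all $q\in O$, then so do their $s$-derivatives. Induction on $k$ and analytic continuation finish the proof. ∎

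*Proof of Corollary 2.* By the Arzelà–Ascoli theorem, every subsequence has a further subsequence along which the free functions converge in $C^r$ on compact sets. The limit $\tilde M$ fits almost everywhere on $O$, hence everywhere on $O$. Lemma 3 involves only $r$-jets, so the proof of Theorem 2(ii) applies to this $C^r$ limit. Along the further subsequence, $\partial_s\hat M_n(\hat e_n(q),q)$ therefore tends to $\tau(q)$ at every $q\in O$ with $\hat e_n(q)\to e(q)$. The limit does not depend on the subsequence. ∎

## Appendix D Proof of Theorem 3

The rule in (i) is measurable, since the derivatives of $e$ and $m$ are limits of finite differences of local averages. It is sound by Theorem 1(ii), and it learns every specification of rank at most $p-1$ by Theorem 2(i).

For (ii), we construct rival surfaces that give the same observed distribution and different effects. Soundness applies only to surfaces chosen independently of $e$. Step 2 provides this independence.

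**Step 1: Rival surfaces.** Let free node $i$ have rank $p$. Choose $p$ of its arguments, $v=(v_1,\dots,v_p)$, whose Jacobian determinant is a nonzero polynomial in $(q,\xi,\zeta)$. The polynomial $a_i$ is also nonzero, because the node affects the output. Choose a point $q_0$, a first-order jet of $e$ with value in $(0,1)$, and polynomial free functions at which neither vanishes.

Let $H(s,x,y)$ be the output when $y$ is added to node $i$. Then $H$ and $v(s,x)$ are polynomials. For a smooth function $\Gamma$ on $\mathbb R^p$ and a coordinate function $w\in\{s,x_1,\dots,x_p\}$, put

$$
M_\Gamma=H\big(s,x,\Gamma(v)\big),\qquad M^w_\Gamma=H\big(s,x,\Gamma(v)+w\big).
$$

Every $M_\Gamma$ is a member of the specification. Let $\Lambda$ be the logistic function, and let

$$
e(x)=\Lambda\Big(\nu(x)+c\sum_\beta\theta_\beta\frac{(x-q_0)^\beta}{\beta!}\Big).
$$

Here $\nu$ is affine, $\Lambda(\nu)$ has the chosen jet at $q_0$, and the $\theta_\beta$ are independent and uniform on $[-1,1]$. Given the coefficients of order above $r$, the remaining ones map diffeomorphically to $j^re(q)$. So Assumption 2 holds at every order.

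Write $v_e(x)=v(e(x),x)$. By the inverse function theorem, for small $c>0$ there are balls $B\Subset B'$ around $q_0$ and balls $A\Subset A'$ such that, for every realization of $e$:

- $v_e$ maps $B'$ diffeomorphically onto a set containing $A'$, with a uniformly bounded inverse Jacobian;
- $v_e(B)\subseteq A$;
- $H_y(e(x),x,0)\ne0$ on $B$.

Take $\mathcal Q=B$. Fix a smooth cutoff $\chi$ that equals one on $A$ and has compact support in $A'$. Define

$$
\varphi_w=\chi\cdot\big(w(e(\cdot),\cdot)\circ v_e^{-1}\big),
$$

and extend it by zero to a cube containing $A'$ and then periodically. It depends on $e$ but not on $\Gamma$.

The function $w-\varphi_w\circ v$ vanishes on the graph $\{(e(x),x):x\in B\}$. Hence $M^w_\Gamma$ and $M_{\Gamma+\varphi_w}$ give the same regression on $B$. Their marginal effects at $q$ differ by

$$
H_y\big(e(q),q,(\Gamma+\varphi_w)(v_e(q))\big)\,\Delta_w(q),\qquad\Delta_w(q)=\partial_s(w-\varphi_w\circ v)(e(q),q).\tag{8}
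$$

For every $e$ and $q\in B$, some $\Delta_w(q)$ is nonzero. Otherwise each $w-\varphi_w\circ v$ would have zero differential at $(e(q),q)$, since it already vanishes along the graph. The $p+1$ independent differentials $dw$ would then lie in the span of $dv_1,\dots,dv_p$, which is impossible.

**Step 2: A random member.** Let $\psi_1,\psi_2,\dots$ be the real Fourier basis of the cube, ordered by frequency. Each derivative of $\varphi_w$ is bounded uniformly in $e$. Therefore

$$
\sigma_k=2^{-k}+k\,\sup_{e,w}|\langle\varphi_w,\psi_k\rangle|
$$

decays faster than every power of $k$. Let $\Gamma=\sum_k\sigma_kZ_k\psi_k$, where the $Z_k$ are standard normal and independent of each other and of $e$. Then $\Gamma$ is smooth almost surely.

Shifting independent standard normals by a square-summable sequence preserves the null sets of their joint distribution (Kakutani, 1948). Since $|\langle\varphi_w,\psi_k\rangle|/\sigma_k\le1/k$, it follows that

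$$
\text{given }e,\text{ the distributions of }\Gamma\text{ and }\Gamma+\varphi_w\text{ have the same null sets.}\tag{9}
$$

Moreover, $\Gamma(v_e(q))$ has a density given $(e,q)$, and $H_y(e(q),q,\cdot)$ is a nonzero polynomial. So the first factor in (8) is almost surely nonzero.

**Step 3: Matching the whole distribution.** Let $M$ be smooth with $|\partial_sM|\le L$ on $[0,1]\times B$. Let $f$ be the centered logistic density with scale $L$, so that $|f'|\le f/L$. Take $Q$ uniform on $B$. Given $U=s$ and $Q=x$, let $Y(1)$ and $Y(0)$ be independent, with densities

$$
\partial_s\big[s\,f(y-M(s,x))\big]\qquad\text{and}\qquad-\partial_s\big[(1-s)\,f(y-M(s,x))\big].
$$

Both are nonnegative and integrate to one. Integrating over $s$ shows that, for any $e$, the outcome has density $f(y-M(e(x),x))$ given $Q=x$ in both arms. So this background has response surface $M$. The observed distribution depends only on $L$, $e$ and $m$, and we denote it by $P_L(e,m)$.

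**Step 4: Abstention.** Let $T$ be sound. Draw $q$ uniformly on $B$, independently of $(e,\Gamma)$. Write $m_\Gamma$ and $\tau_\Gamma$ for the regression and marginal effect of $M_\Gamma$.

Apply soundness for each fixed $\Gamma$ and each integer $L\ge\sup|\partial_sM_\Gamma|$, and use Fubini's theorem. Almost surely, for all large $L$, the rule $T(P_L(e,m_\Gamma),q)$ returns $\tau_\Gamma(q)$ or abstains. By (9), this remains true with $\Gamma+\varphi_w$ in place of $\Gamma$.

Now apply soundness to $M^w_\Gamma$, which produces the distribution $P_L(e,m_{\Gamma+\varphi_w})$. Almost surely, for all large $L$, the rule at this distribution returns the marginal effect of $M^w_\Gamma$ or abstains. By (8), the two permitted values differ almost surely when $\Delta_w(q)\ne0$. In that case $T(P_L(e,m_{\Gamma+\varphi_w}),q)$ abstains for all large $L$.

The event $\Delta_w(q)\ne0$ does not involve $\Gamma$. So (9) lets us replace $\Gamma+\varphi_w$ by $\Gamma$ in this conclusion. Since some $\Delta_w(q)$ is always nonzero, $T(P_L(e,m_\Gamma),q)$ almost surely abstains for all large $L$.

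Choose $L$ so that, with probability at least $1-\varepsilon$, the rule abstains and $\sup|\partial_sM_\Gamma|\le L$. By Fubini's theorem, this event has conditional probability at least $1-\varepsilon$ for some fixed $\Gamma$. Step 3 applied to this $M_\Gamma$ gives the required model. ∎

## Appendix E Proof of Theorem 4

(i) Polynomials are locally Lipschitz, so $F^k(\hat J)$ and $F^k_m(\hat J)$ have error $O_P(\epsilon_n)=o_P(t_n)$ for each fixed $k$. With probability tending to one, a fixed restriction therefore passes step 2 if and only if it is a certificate. Only finitely many restrictions precede the first certificate, so the method selects it with probability tending to one. Its ratio $R$ is smooth near $J(q)$, and Theorem 1(ii) gives the rate. The statement for a finite list without a certificate follows in the same way.

(ii) Fix $k$ with $\alpha=\alpha_k\ne0$, and condition on all entries of $j^{|\alpha|}e(q)$ other than $z=e_\alpha(q)$. By (4), $F^k(J(q))$ is a polynomial $G(z)$ of degree at most $d_k$. By (5),

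$$
G'(z)=F^k_m(J(q))\,\tau(q)+F^k_e(J(q)).
$$

If $G$ is constant, then $|G'|\le K_k|G|$ holds trivially. Otherwise $|G'/G|\le\sum_l|z-z_l|^{-1}$, where the $z_l$ are the complex roots of $G$. So $|G'(z)|>K_k|G(z)|$ requires $z$ to lie within $d_k/K_k$ of a root. These real $z$ have Lebesgue measure at most $2d_k^2/K_k$. By Assumption 4, their probability is at most $\delta/(k(k+1))$.

Summing over $k$, with probability at least $1-\delta$ all inequalities (3) hold at $t=\tau(q)$ and $J'=J(q)$. If also $J(q)\in\mathcal J_n$, then $\tau(q)\in C_n$.

(iii) Let $k$ index the certificate. Uniformly over $J'\in\mathcal J_n$, we have $F^k(J')=O_P(\epsilon_n)$. By Theorem 1(ii), we also have $F^k_m(J')\tau(q)+F^k_e(J')=O_P(\epsilon_n)$. With probability tending to one, $|F^k_m|$ is bounded away from zero on $\mathcal J_n$. Inequality (3) then gives $|t-\tau(q)|=O_P(\epsilon_n)$ uniformly over $t\in C_n$. ∎

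## Appendix F Extension to continuous treatments

Let $D$ be continuous and strictly increasing in a variable $U$ that is uniform given $Q$. Put

$$
e(d,q)=\mathbb P(D\le d\mid Q=q),\qquad M(s,d,q)=\mathbb E[Y(d)\mid U=s,Q=q].
$$

Then $m(d,q)=\mathbb E[Y\mid D=d,Q=q]$ equals $M(e(d,q),d,q)$. This is (1) with the $p+1$ variables $(d,q)$.

The statements about derivatives of $M$ in Theorems 1, 2 and 4 use only this identity, smoothness and the assumptions on the distribution of $e$. They therefore carry over, with the rank condition $\kappa\le p$. Once $\partial_sM$ is learned, the causal derivative at the observed rank is $\partial_dM=\partial_dm-\partial_sM\,\partial_de$. We do not claim Theorem 3(ii) for this case.
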